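# ħ expansions in semiclassical theories for systems with turning points and rotational symmetries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the first-order ħ correction to Gutzwiller's trace formula for smooth potentials with discrete symmetries and centrifugal terms $\hbar^2(m^2-\frac14)/2q^2$ of any real index $m>-1$. The result covers every nondegenerate periodic orbit, including orbits with turning points and orbits that cross or lie in a symmetry axis. We prove that each orbit contributes a complete series in ħ. We also prove Grémaud's conjectured regularization of the centrifugal term and obtain the correction for weighted level densities. The method is applied to the three-dimensional hydrogen atom in a magnetic field and compared with solvable models.

## 1. Introduction

Gutzwiller's trace formula [1] expresses the oscillations of a quantum level density through classical periodic orbits. It is the first term of a series in ħ. The next term was studied in [2,3], mainly for billiards, and by Grémaud [4] for smooth potentials. Grémaud [5] and Cartarius, Main and Wunner [6] included discrete symmetries and confirmed the result for the two-dimensional diamagnetic hydrogen atom.

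However, three problems were left open in [6].

1. The correction term diverges for orbits with a turning point.
2. Rotational invariance produces a centrifugal term whose integral along the orbit diverges. Grémaud [5] proposed a regularization and tested it numerically, but pointed out that it was unproved. It also has no meaning for orbits along the axis.
3. The level density weighted with matrix elements [7] was available only to leading order.

For smooth Hamiltonians, complete expansions are known to exist with finite symmetry groups [8], and with continuous groups when the reduced phase space is smooth [9]. Normal form theory [10] expresses the coefficients of a smooth problem through Birkhoff invariants, which must then be constructed. These works do not evaluate the centrifugal correction.

In this paper we solve the three problems. The correction for an arbitrary nondegenerate orbit turns out to be

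$$C=C^{\rm sm}+C^{\rm wall}-\frac12\sum_j\Big(m_j^2-\frac14\Big)\,{\rm f.p.}\!\int_0^T\frac{dt}{q_j(t)^2}.$$

The first term replaces both correction terms of [4–6] and is finite at turning points. The second is new and occurs for orbits inside an axis. The third, a Hadamard finite part, is Grémaud's conjecture.

Several of our tools are borrowed. The treatment of the zero mode is the collective coordinate method of instanton theory [11]. Time slicing was used to derive second-order terms of path integrals rigorously in [12]. The Laguerre basis and its $so(2,1)$ structure are familiar from quantum calculations for hydrogen [13]. We use standard semiclassical calculus (Agmon estimates, Egorov's theorem, WKB propagators, stationary phase) as presented in [14].

The paper is organized as follows. Section 2 treats smooth potentials. Section 3 introduces centrifugal terms and shows that the expansion exists. In section 4 we calculate the correction terms and collect them in a theorem. Section 5 contains the application to hydrogen and the comparison with solvable models.

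## 2. Semiclassical expansion of the level density for smooth potentials

### 2.1 The trace and the periodic orbits

Let $H=p^2/2+V(q)$, $q\in\mathbb R^f$, with $V$ smooth and bounded below. We assume that $E$ is a regular value of $H$ and that $\{V\le E+\delta\}$ is compact for some $\delta>0$. Let $G$ be a finite group of orthogonal symmetries of $V$, acting by $(\hat g\psi)(q)=\psi(g^{-1}q)$. We study

$$Z_g={\rm Tr}\Big[\hat g^{-1}\chi(\hat H)\int\rho(T)\,e^{iT(E-\hat H)/\hbar}\,dT\Big].\tag{1}$$

Here $\rho\in C_c^\infty(0,\infty)$, and $\chi\in C_c^\infty(E-\delta,E+\delta)$ equals one near $E$. Summing over $g$ with the characters of $G$ gives the smoothed oscillating level density of each symmetry subspace.

By Agmon's estimate, raising or lowering $V$ far inside the forbidden region, while keeping it above $E+\delta$, changes $Z_g$ by $O(\hbar^\infty)$. We may therefore assume

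$$V=\tfrac12|q|^2+v,\qquad v\in C_c^\infty.\tag{2}$$

The contributing orbits $X(t)=(q(t),p(t))$ have energy $E$ and satisfy $X(T)=gX(0)$ with $T\in{\rm supp}\,\rho$. We assume that their stability matrices $P$, which include $g^{-1}$, satisfy $\det(P-1)\ne0$. Each orbit then contributes a complete series to $Z_g$ [8], with leading term

$$\rho(T)\,\frac{T_p\,e^{-i\pi\mu_\ell/2}}{|\det(P-1)|^{1/2}}\,e^{iS/\hbar},\qquad S=\int_0^T|\dot q|^2dt.\tag{3}$$

Here $\mu_\ell$ is the Maslov index. The primitive period $T_p$ arises from integrating a constant density over the starting time $t_0$.

For the explicit formulas we take $\rho(T)$ proportional to $T^k$ near each period. The value $k=0$ belongs to the level density, and $k=-1$ to the counting function.

### 2.2 The classical Green's function at fixed energy

Write the time variable in (1) as $\sigma^2T$, where $T$ is now the period of the orbit. Write a path as $\sigma u(t/\sigma^2)$. The phase of the path integral becomes

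$$\Phi=\int_0^T\Big(\frac12|\dot u|^2-U(\sigma,u)\Big)dt,\qquad U(\sigma,u)=\sigma^2\big(V(\sigma u)-E\big),\tag{4}$$

with $u(T)=gu(0)$. The kinetic term does not contain $\sigma$.

The indices $a,b,c,e$ run over $0,1,\dots,f$, where $0$ refers to $\sigma$, and $i$ runs over $1,\dots,f$. Repeated indices are summed. Derivatives $U_{,ab\dots}$ are taken at $\sigma=1$, $u=q(t)$.

A null vector $(s,\eta)$ of the Hessian of $\Phi$ corresponds to the Jacobi field $\eta+sq-2st\dot q$. This field leaves the energy unchanged and closes after the period is varied by $2sT$. Since $\det(P-1)\neq0$, the null space is spanned by $(0,\dot q)$.

Let $\mathcal G_{ab}(t,t')$ be the inverse of the Hessian on the subspace $\int\dot q\cdot\eta\,dt=0$. With $\dot q_0=0$, it is the unique solution of

$$\begin{gathered}-\partial_t^2\mathcal G_{ib}-U_{,ia}\mathcal G_{ab}=\delta_{ib}\,\delta(t-t')-\frac{\dot q_i(t)\dot q_b(t')}{S},\\-\int_0^TU_{,0a}\mathcal G_{ab}\,dt=\delta_{0b},\qquad\int_0^T\dot q_i\,\mathcal G_{ib}\,dt=0,\end{gathered}\tag{5}$$

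in which $\mathcal G_{0b}$ is independent of $t$ and $(\mathcal G_{ib})_i$ is periodic in $t$ up to $g$. The only denominator is $S>0$, so turning points need no special treatment.

### 2.3 The correction term

Under condition (2), the propagator for a short time $\Delta$ has the kernel [15]

$$(2\pi i\hbar\Delta)^{-f/2}\,e^{iW_\Delta/\hbar}\,(K_0+\hbar K_1+\dots),\tag{6}$$

$$W_\Delta=\frac{|q-q'|^2}{2\Delta}-\Delta\bar V+O(\Delta^3),\qquad K_0=1+O(\Delta^2),\qquad K_1=O(\Delta^2).$$

Here $W_\Delta$ is the exact action of the short trajectory, and the bar denotes the average over the segment from $q'$ to $q$. The estimates are locally uniform and persist under $\partial_q$, $\partial_{q'}$ and $\Delta\partial_\Delta$.

Insert $N$ kernels with time step $\sigma^2T/N$ into (1), and substitute $\sigma u$ for each position. The powers of $\sigma$ from the measure cancel those from the prefactors. For fixed large $N$ this is a finite-dimensional oscillatory integral. Its expansion is that of $Z_g$ and hence does not depend on $N$.

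The critical curve is $\sigma=1$, $u_l=q(t_l)$, where $t_l=t_0+lT/N$. Use $t_0$ and the normal displacements $\eta_l$ as coordinates near it. The Jacobian is proportional to

$$1+\sum_l\nabla V(q(t_l))\cdot\eta_l\Big/\sum_l|\dot q(t_l)|^2 .$$

We now apply stationary phase in $(\sigma,\eta)$ at fixed $N$, and let $N\to\infty$ in the coefficient of ħ.

The discrete Hessian is the restriction of the Hessian of (4) to polygons, up to an error that tends to zero as a form on $\mathbb R\oplus H^1$. The continuum form is coercive up to a compact term, and it is invertible on the constrained subspace. The Galerkin approximations of its inverse therefore converge in $H^1$, uniformly for sources in compact subsets of $H^{-1}$. The sources $\delta(t-t')$ form such a subset, so the discrete inverses converge uniformly to $\mathcal G$.

By (6), the third and fourth derivatives of the phase are those of $-\int U\,dt$ along the polygon, with errors of total size $O(N^{-2})$. All contractions thus converge to the corresponding integrals, uniformly in $t_0$. Put

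$$\tau_a(t)=\tfrac12U_{,abc}\,\mathcal G_{bc}(t,t),\qquad D_a(t)=\int_0^T\mathcal G_{ab}(t,t')\,\tau_b(t')\,dt'.$$

The stationary phase formula replaces an amplitude $a[\sigma,\eta]$ by $a+i\hbar\mathcal La$, where

$$\mathcal La=C_*a+a'[D]+\tfrac12a''[\mathcal G].\tag{7}$$

Here $a'$ and $a''$ are the first and second differentials, and

$$\begin{aligned}C_*={}&\frac18\int U_{,abce}\,\mathcal G_{ab}(t,t)\,\mathcal G_{ce}(t,t)\,dt+\frac12\int\tau_aD_a\,dt\\&+\frac1{12}\iint U_{,abc}(t)\,U_{,a'b'c'}(t')\,\mathcal G_{aa'}\mathcal G_{bb'}\mathcal G_{cc'}\,dt\,dt'.\end{aligned}\tag{8}$$

Time integrals run over $[0,T]$, and omitted arguments of $\mathcal G$ are $(t,t')$.

In our case $a=\sigma^{2k+1}\big(1+S^{-1}\int\nabla V\cdot\eta\,dt\big)$. Therefore (3) is multiplied by $1+i\hbar C^{\rm sm}+O(\hbar^2)$, with

$$C^{\rm sm}=C_*+\frac1S\int V_{,i}\big(D_i+(2k+1)\mathcal G_{i0}\big)dt+(2k+1)\big(D_0+k\mathcal G_{00}\big).\tag{9}$$

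For $k=0$ this is the coefficient written as $C_1+C_1^{T\to E}$ in [4–6]. Equation (9) holds at turning points and also when $\partial_ET=0$. It requires neither an average over $t_0$ nor derivatives along a family of orbits.

## 3. Systems with centrifugal terms

### 3.1 The Hamiltonian and its orbits

Now let $V$ be even in each of $q_1,\dots,q_r$. On the region $q_1,\dots,q_r>0$ we consider

$$\hat H=-\frac{\hbar^2}2\nabla^2+V+\frac{\hbar^2}2\sum_{j\le r}\frac{\kappa_j}{q_j^2},\qquad\kappa_j=m_j^2-\frac14,\quad m_j>-1.\tag{10}$$

To fix the boundary condition, write the wave function as $u\prod q_j^{m_j+1/2}$. The operator is defined by closing the form

$$\int\Big(\frac{\hbar^2}2|\nabla u|^2+V|u|^2\Big)\prod_{j\le r}q_j^{2m_j+1}\,dq$$

on smooth, even, compactly supported $u$. Agmon's estimate holds for this form with even weights, so we keep (2).

If $q_j$ is the radius of a rotationally invariant block of $d_j$ coordinates with angular momentum $l_j$, then $m_j=l_j+d_j/2-1$. The values $m_j=-\frac12$ and $\frac12$ describe even and odd functions. An Aharonov–Bohm flux line gives other real values. The group $G$ may permute radial coordinates of equal index, and it acts orthogonally on the remaining ones.

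The classical Hamiltonian is still $p^2/2+V$. The reduced phase space is $\mathbb R^{2f}$ modulo the $r$ reflections. An orbit is a trajectory in this space with $X(T)=gX(0)$, and $T_p$ is its primitive period there. Its lift to $\mathbb R^{2f}$ is closed by a map $\bar g$, the product of $g$ and some reflections.

We call the plane $q_j=0$ a *wall*. The function $W_j=V_{,j}/q_j$ is smooth, and $\ddot q_j=-W_jq_j$. Hence there are only two possibilities for each wall.

* The orbit lies in the wall. We denote the set of these $j$ by $J$.
* The function $q_j(t)$ has $N_j\geq0$ zeros in $[0,T)$, all simple.

From now on $P$, $\mu_\ell$, $\mathcal G$ and $C^{\rm sm}$ refer to the smooth system on the subspace $\{q_j=0,\ j\in J\}$, with closing map $\bar g$. We call its variables *parallel*.

The element $g$ permutes $J$. For a cycle of length $c$ containing $j$, the transverse motion obeys Hill's equation $\ddot x+W_j(q(t))x=0$, of period $cT$. Let $e^{\pm\lambda}$ be its multipliers. We call the orbit *nondegenerate* if $\det(P-1)\ne0$ and $e^{2\lambda}\neq1$ for every cycle. We assume this for all orbits with $T\in{\rm supp}\,\rho$. They are then isolated and finite in number.

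### 3.2 The Laguerre representation

Consider one radial coordinate and put $B=-\hbar^2\partial_q^2+\hbar^2\kappa/q^2$. The orthogonal basis

$$f_n=\frac{(-1)^nn!}{\Gamma(n+m+1)}\,L_n^m(q^2/\hbar)\,q^{m+1/2}e^{-q^2/2\hbar}$$

satisfies

$$\begin{aligned}q^2f_n&=\hbar\big[(2n+m+1)f_n+(n+m+1)f_{n+1}+nf_{n-1}\big],\\(B+q^2)f_n&=2\hbar(2n+m+1)f_n.\end{aligned}\tag{11}$$

Represent $f_n$ by $z^n=e^{in\varphi}$. Then

$$q^2=\hbar\big[(1+z)^2\partial_z+(m+1)(1+z)\big],\qquad B=\hbar\big[-(1-z)^2\partial_z+(m+1)(1-z)\big].\tag{12}$$

These are differential operators on the circle with smooth coefficients. The singularity has been replaced by the restriction to frequencies $n\ge0$. We denote the projector onto these frequencies by $\Pi$.

Let $\xi$ be the momentum conjugate to $\varphi$. The principal symbols of (12) are $2\xi(1\pm\cos\varphi)$. They correspond to the canonical map

$$q=2\sqrt\xi\cos(\varphi/2),\qquad p=-2\sqrt\xi\sin(\varphi/2).$$

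The half cylinder $\xi\geq0$ is thus the reduced phase plane with its origin blown up to a circle. On that circle the flow is the linearized flow acting on directions. A wall crossing is a passage through $\varphi=\pi$, where $\dot\varphi=2$.

The potential is also regular in this representation. Integration of (12) gives

$$(e^{i\tau q^2}F)(z)=\zeta^{-m-1}F\Big(\frac{1+z}\zeta-1\Big),\qquad\zeta=1-i\hbar\tau(1+z).$$

The argument of $F$ is a point $e^{i\varphi'}$ of the circle, and $|\zeta|\ge(1+2\hbar|\tau|)^{-1}$. The symbol of this operator is $\zeta^{-m-1}e^{i\xi(\varphi'-\varphi)/\hbar}$. It is smooth down to $\hbar=0$, and for bounded $\xi$ its derivatives grow at most polynomially in $\tau$.

By Whitney's theorem on even functions, $v$ is a smooth compactly supported function of $q_1^2,\dots,q_r^2$ and the other coordinates. Fourier inversion in $\tau$ now shows that, for bounded $\xi$, $\hat H$ is a pseudodifferential operator on $\mathbb T^r\times\mathbb R^{f-r}$ with principal symbol $H$.

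The ratio $\|f_n\|^2/\|f_0\|^2$ behaves like $n^{-m}$. Thus for bounded $\hbar n$ the original norm and the norm on the torus differ by at most a fixed power of ħ. This does not affect $O(\hbar^\infty)$ estimates.

### 3.3 Localization of the trace

Write $\hat H=\Lambda+v$, where $\Lambda$ is the oscillator, which is diagonal in $n$. Choose $R>E+\delta+\sup|v|+2$. Let $\chi_1(\Lambda)$ be a smooth cutoff equal to one for $\Lambda\le R$ and zero for $\Lambda\ge R+1$.

Let $\psi$ be a normalized eigenfunction with eigenvalue $E'\in{\rm supp}\,\chi$. The commutator $[v,\chi_1]$ is microlocally supported in $R\le\Lambda\le R+1$, where $\hat H-E'$ is elliptic. Hence

$$(\hat H-E')(1-\chi_1)\psi=-[v,\chi_1]\psi=O(\hbar^\infty).$$

The form of $\hat H-E'$ is at least $1$ on the range of $1-\chi_1$, so $(1-\chi_1)\psi=O(\hbar^\infty)$. There are only polynomially many such eigenfunctions, and we may insert $\chi_1$ into (1). We may then omit $\chi(\hat H)$, because $\chi_1$ has polynomially bounded rank and the time integral is $O(\hbar^\infty)$ at energies where $\chi\neq1$.

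By Egorov's theorem and Duhamel's formula, we may also cut off $\hat H$ at larger values of $\Lambda$ and at negative $\xi_j$. The resulting operator on the torus has a real principal symbol. Its propagator is bounded for bounded times and is a Fourier integral operator. The imaginary part of the subprincipal symbol enters only the transport equations.

Finally, $\Pi$ commutes with functions of $\xi$, and it acts microlocally as the identity in each variable with $\xi_j>0$. It therefore connects only points with the same image in the reduced phase space. The time integral connects only points of the energy shell that are related by the flow and by $g$. Up to $O(\hbar^\infty)$, the trace is consequently a sum of contributions $Z_\ell$ from arbitrarily small neighbourhoods of the orbits. Each neighbourhood contains the whole torus of angles $\varphi_j$, $j\in J$.

### 3.4 Existence of the expansion

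In this section $n$, $\varphi$ and $\xi$ have only the components $j\in J$. Taking diagonal matrix elements in these variables gives

$$Z_\ell=\sum_{n\ge0}Z_\ell^{(n)}.$$

Cover the orbit by small patches in the parallel variables $(y,\eta)$. After a linear canonical change of these variables, which does not affect the trace, the parallel return map has a generating function of mixed type on each patch.

At $\xi=0$ the parallel motion does not depend on $\varphi$, and the map $\varphi_{\rm in}\mapsto\varphi$ is a diffeomorphism of the torus. The full return map therefore has a generating function $\mathcal S(T,\varphi,\xi,y,\eta)$ for small $\xi$, globally in $\varphi$. At $\xi=0$ we have $\partial_\varphi\mathcal S=0$ and $\partial_\xi\mathcal S=\varphi_{\rm in}$.

The phase of $Z_\ell^{(n)}$ is

$$\mathcal S+ET-y\cdot\eta-\varphi\cdot\xi,\qquad\xi=\hbar n.$$

At $\xi=0$ the orbit is a nondegenerate critical curve in $(T,y,\eta)$. Apply stationary phase normal to this curve, with $(t_0,\varphi,\xi)$ as parameters. Each patch gives

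$$e^{iS/\hbar}\int dt_0\int d\varphi\;e^{in\cdot\psi(\varphi,\hbar n)}\,b(\varphi,\hbar n;\hbar),\qquad\psi(\varphi,0)=\varphi_{\rm in}(\varphi)-\varphi.\tag{13}$$

The amplitude $b\sim b_0+\hbar b_1+\dots$ is smooth and supported at small $\xi$. The smooth dependence on $t_0$ is suppressed.

Each component of $\varphi_{\rm in}$ depends only on the next angle in its cycle. A linear relation among the differentials $d_\varphi\psi_j(\varphi,0)$ must therefore involve a whole cycle. If all $\psi_j$ of that cycle vanish modulo $2\pi$, such a relation means that the monodromy of Hill's equation fixes a direction with multiplier $e^{\pm2\lambda}=1$. Nondegeneracy excludes this, so the following lemma applies.

**Lemma.** *Suppose that at every $\varphi$ the differentials $d_\varphi\psi_j(\varphi,0)$ with $\psi_j(\varphi,0)\in2\pi\mathbb Z$ are linearly independent. Let $b$ be smooth and supported at sufficiently small $\xi$. For fixed $n$ write*

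$$z_n=\int e^{in\cdot\psi(\varphi,\hbar n)}\,b(\varphi,\hbar n)\,d\varphi\sim\sum_l\hbar^lz_{n,l}.$$

*Then the limits below exist, and*

$$\sum_{n\ge0}z_n\sim\sum_l\hbar^l\lim_{s\uparrow1}\sum_{n\ge0}s^{|n|}z_{n,l},\qquad|n|=\sum_jn_j.$$

*Proof.* Localize near a point $\varphi_0$, and let $J_0$ be the set of $j$ with $\psi_j(\varphi_0,0)\in2\pi\mathbb Z$. Divide the sum smoothly into dyadic shells $|n|\sim R$. Nonzero terms have $\hbar R$ small. Divide each shell smoothly into cones of two types, with a small fixed $\varepsilon>0$.

* In the first type, $n_j\le\varepsilon|n|$ for all $j\notin J_0$. By linear independence, the $\varphi$-gradient of the phase is at least a constant times $R$. Integration by parts gives $O(R^{-\infty})$.
* In the second type, $n_j\ge\varepsilon|n|/2$ for one $j\notin J_0$. The increment of the phase under $n_j\to n_j+1$ stays away from $2\pi\mathbb Z$. The $l$th derivatives in $n_j$ of this increment and of the amplitude are $O(R^{-l})$. Summation by parts has no boundary terms and gives $O(R^{-\infty})$.

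The coefficients $z_{n,l}$ have the phase $n\cdot\psi(\varphi,0)$ and amplitudes polynomial in $n$, so the same bounds hold for them. They remain uniform when $s^{|n|}$ is inserted, since its $l$th derivatives are $O(R^{-l})$.

Hence the limits exist, and shells with $R>\hbar^{-1/4}$ contribute $O(\hbar^\infty)$ to both sides. In the other shells, the Taylor remainder of order $L$ is $O((\hbar R^2)^L)=O(\hbar^{L/2})$. There are polynomially many terms, and $L$ is arbitrary. ∎

Thus $e^{-iS/\hbar}Z_\ell$ has a complete expansion in integer powers of ħ. Its coefficients can be calculated at fixed $n$ and then summed in the sense of Abel.

## 4. Influence of rotational symmetries on the correction terms

### 4.1 Walls that do not contain the orbit

For $j\notin J$ we have $\xi_j>0$ along the whole orbit, including the crossings. We drop the index $j$, normalize the $f_n$, and represent them by $e^{i(n+(m+1)/2)\varphi}$. By Stirling's formula, this is a conjugation with an elliptic operator in the region $\xi>0$.

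The off-diagonal element in (11) becomes

$$\hbar\sqrt{(n+1)(n+m+1)}=\sqrt{\xi^2-\hbar^2m^2/4},$$

where $\xi=\hbar(n+1+m/2)$ is the mean momentum of the two states. The Weyl symbols are therefore

$$q^2=2\xi+\sqrt{4\xi^2-\hbar^2m^2}\,\cos\varphi,\qquad B=2\xi-\sqrt{4\xi^2-\hbar^2m^2}\,\cos\varphi.\tag{14}$$

The full symbol of $v$ follows from (14) by solving $\partial_\tau e^{i\tau q^2}=iq^2e^{i\tau q^2}$ order by order. So $m$ enters the problem in exactly two ways.

First, the functions acquire the factor $e^{i\pi(m+1)}$ under $\varphi\to\varphi+2\pi$. By the method of images, an orbit carries the factor $e^{-i\pi(m+1)}$ for each passage through $\varphi=\pi$. Relative to the case $m_j=-\frac12$, the total factor is

$$\prod_{j\notin J}e^{-i\pi(m_j+1/2)N_j}.\tag{15}$$

Second, the local symbol is a power series in ħ and the $\hbar^2m_j^2$, with coefficients that are smooth along the orbit. We have $4\xi=q^2+p^2$ and $\cos\varphi=(q^2-p^2)/(q^2+p^2)$. The symbol therefore differs from that for $m_j=-\frac12$ by

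$$\frac{\hbar^2}2\sum_{j\notin J}\kappa_jY_j+O(\hbar^3),\qquad Y_j=\frac{(1-W_j)(q_j^2-p_j^2)}{(q_j^2+p_j^2)^2}.\tag{16}$$

By Duhamel's formula and Egorov's theorem, the two propagators differ microlocally by a pseudodifferential factor with symbol

$$1-\frac{i\hbar}2\sum_{j\notin J}\kappa_j\int_0^TY_j\,dt+O(\hbar^2).\tag{17}$$

Every factor $\kappa_j$ in this series carries at least one power of ħ. The coefficient of $\hbar^l$ is thus a polynomial of degree at most $l$ in the $\kappa_j$. On the orbit, the sum in (17) depends neither on $t_0$ nor on the angles $\varphi_j$, $j\in J$. It therefore simply multiplies the leading term of (13).

It remains to identify the integral. The equations $\dot q=p$, $\dot p=-Wq$ give

$$Y=\frac1{q^2}+\frac d{dt}\,\frac{p}{q(q^2+p^2)}.\tag{18}$$

At a crossing time $t_c$ we have $\ddot q=0$. The differentiated function in (18) therefore equals $1/[\dot q(t_c)^2(t-t_c)]+O(t-t_c)$. Choose $t=0$ away from the crossings. The boundary terms at $0$ and $T$ cancel in the sum over $j$, because $\bar g$ preserves the $\kappa_j$. Hence

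$$\sum_{j\notin J}\kappa_j\int_0^TY_j\,dt=\sum_{j\notin J}\kappa_j\;{\rm f.p.}\!\int_0^T\frac{dt}{q_j^2},\tag{19}$$

where

$${\rm f.p.}\!\int_0^T\frac{dt}{q^2}=\lim_{\varepsilon\to0}\Big[\int_{|t-t_c|>\varepsilon}\frac{dt}{q^2}-\sum_c\frac2{\varepsilon\,\dot q(t_c)^2}\Big].$$

Since the zeros are simple, this finite part equals $\lim_{\varepsilon\to0}{\rm Re}\int(q+i\varepsilon)^{-2}dt$. This is the prescription in equations (9) and (10) of [5].

### 4.2 Walls that contain the orbit

By section 4.1 we may set $m_j=-\frac12$ for $j\notin J$. The $f_n$ in these variables are then the even Hermite functions. For $\xi_j>0$, the change of representation is the usual quantization of action–angle variables, so we can return to Cartesian parallel coordinates $y$. The projector onto even functions gives a factor $\frac12$ for each of these walls, which cancels against the two lifts of each phase space point.

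For $j\in J$ put $q_j=\sqrt\hbar\,x_j$ and expand

$$V=V_\parallel(y)+\frac12\sum_{j\in J}W_j(y)q_j^2+\sum_{j,l\in J}Q_{jl}(y)q_j^2q_l^2+\dots$$

This gives $\hat H=\hat H_\parallel+\hbar h_1+\hbar^2h_2+\dots$, with

$$h_1=\frac12\sum_{j\in J}\Big(-\partial_{x_j}^2+\frac{\kappa_j}{x_j^2}+W_jx_j^2\Big),\qquad h_2=\sum_{j,l\in J}Q_{jl}x_j^2x_l^2.$$

By the lemma, it suffices to work at fixed $n$. The evolution generated by $h_1$ preserves the space of rapidly decreasing Laguerre series. On that space the Taylor remainders have their nominal order in ħ. The WKB construction behind (6) thus applies with amplitudes acting on this space, and unitarity bounds its error through Duhamel's formula.

The first transport equation multiplies $K_0$ by the time-ordered exponential of $-i\int h_1dt$ along the short trajectory. The second gives $K_1=-i\Delta\bar h_2+O(\Delta^2)$. In section 2.3, the amplitude $a$ is therefore multiplied by

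$$F_n=\Big\langle n\Big|\hat g^{-1}\,{\rm T}\exp\Big(-i\sigma^2\int h_1(\sigma u)\,dt\Big)\Big|n\Big\rangle,$$

and there is one further term, with $-i\hbar\int h_2\,dt$ inserted. The first two differentials of $F_n$ are finite measures in time. The uniform convergence of $\mathcal G$ again permits the limit $N\to\infty$.

We now sum over $n$, first for one wall. By (12), the transverse evolution acts as

$$F\mapsto(M')^{(m+1)/2}\,F\circ M,$$

where $M$ is a Möbius automorphism of the unit disc. Hence

$$\sum_ns^nF_n=\oint\frac{dz}{2\pi i}\,\frac{M'(z)^{(m+1)/2}}{z-sM(z)}=\frac{M'(z_s)^{(m+1)/2}}{1-sM'(z_s)},$$

where $z_s$ is the fixed point of $sM$ in the disc.

Schwarz's lemma gives $|sM'(z_s)|<1$. As $s\uparrow1$, the point $z_s$ therefore tends to the interior fixed point of $M$ in the elliptic case, and to the attracting one in the hyperbolic case. There $M'=e^{-2\lambda}\ne1$. By the implicit function theorem, the sum converges with all its derivatives with respect to $M$. For a cycle of walls, the same argument applies to the composition of the maps $sM_j$. The limit is

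$$\Theta=\prod_{\rm cycles}\frac{e^{-m\lambda}}{2\sinh\lambda}.\tag{20}$$

Each factor is the known character of a lowest-weight representation of the universal cover of $SL(2,\mathbb R)$ [16].

The branch of $\lambda$ follows by continuity in time. If $\alpha(t)$ solves Hill's equation and ${\rm Im}(\dot\alpha/\alpha)>0$, then $\alpha^{-m-1}x^{m+1/2}e^{i\dot\alpha x^2/2\alpha}$ solves the transverse Schrödinger equation. These solutions and their real limits give the following rule.

* In the elliptic case, $\lambda=\int_0^{cT}\dot\alpha/\alpha\,dt$ for the Floquet solution with ${\rm Im}(\dot\alpha/\alpha)>0$.
* In the hyperbolic case, ${\rm Re}\,\lambda>0$, and ${\rm Im}\,\lambda$ is $\pi$ times the number of zeros of a Floquet solution in one period.

Since $\Theta$ is invariant under conjugation, we may rescale $x\to\sigma x$. Then $\Theta$ depends on the path only through the coefficients $w_j=\sigma^4W_j(\sigma u)$ of Hill's equations. An insertion of $x_j^2$ at time $t$ is produced by $2i\,\delta/\delta w_j(t)$.

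Applying (7) to $a\Theta$ and adding the insertion of $h_2$, we obtain the correction $C^{\rm sm}+C^{\rm wall}$, where

$$C^{\rm wall}=\frac1\Theta\Big\{\Theta'[D+R]+\frac12\Theta''[\mathcal G]+4\sum_{j,l\in J}\int Q_{jl}\,\frac{\delta^2\Theta}{\delta w_j(t)\,\delta w_l(t)}\,dt\Big\},\tag{21}$$

$$R_a(t)=(2k+1)\,\mathcal G_{a0}+\frac1S\int\mathcal G_{ai}(t,t')\,V_{,i}(q(t'))\,dt'.$$

For a single wall, (21) reduces to quadratures. Let $x(t,t')$ solve Hill's equation with $x=0$, $\dot x=1$ at $t=t'$. Put

$$x_1(t)=x(t+T,t),\qquad x_2(t,t')=x_2(t',t)=x(t'+T,t)\,x(t,t')\quad(t'\le t).$$

By variation of constants, the first two functional derivatives of the trace $2\cosh\lambda$ of the monodromy matrix with respect to $w$ are $-x_1$ and $x_2$. The first two derivatives of $\Theta$ with respect to this trace are $\theta_1\Theta$ and $\theta_2\Theta$, where

$$\theta_1=-\frac{m+\coth\lambda}{2\sinh\lambda},\qquad\theta_2=\frac{m^2+3m\coth\lambda+3\coth^2\lambda-1}{4\sinh^2\lambda}.$$

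Define

$$L_1(t)=w_{,a}(D_a+R_a)+\tfrac12w_{,ab}\,\mathcal G_{ab}(t,t),\qquad L_2(t,t')=w_{,a}(t)\,\mathcal G_{ab}\,w_{,b}(t').$$

The chain rule gives

$$\begin{aligned}C^{\rm wall}={}&\theta_1\Big[-\int x_1L_1\,dt+\frac12\iint x_2L_2\,dt\,dt'\Big]\\&+\theta_2\Big[\frac12\iint x_1(t)\,x_1(t')\,L_2\,dt\,dt'+4\int Q\,x_1^2\,dt\Big].\end{aligned}\tag{22}$$

### 4.3 The complete correction term

Sections 2 to 4.2 prove the following result.

**Theorem.** *Let $\hat H$ be the operator (10), with fixed real indices $m_j>-1$, under the assumptions of sections 2.1 and 3.1. In particular, let all orbits $\ell$ with period in ${\rm supp}\,\rho$ be nondegenerate. Then, as $\hbar\to0$,*

$$Z_g\sim\sum_\ell\rho(T_\ell)\,\mathcal A_\ell\,e^{iS_\ell/\hbar}\Big(1+i\hbar C_\ell+\sum_{l\ge2}\hbar^lc_{\ell,l}\Big),$$

*where*

$$\mathcal A_\ell=\frac{T_p\,e^{-i\pi\mu_\ell/2}}{|\det(P-1)|^{1/2}}\;\Theta\prod_{j\le r,\ j\notin J}e^{-i\pi(m_j+1/2)N_j},$$

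$$C_\ell=C^{\rm sm}+C^{\rm wall}-\frac12\sum_{j\le r,\ j\notin J}\Big(m_j^2-\frac14\Big)\,{\rm f.p.}\!\int_0^T\frac{dt}{q_j^2}.\tag{23}$$

*The quantities $C^{\rm sm}$, $\Theta$ and $C^{\rm wall}$ are given by (9), (20) and (21). For empty $J$ one has $\Theta=1$ and $C^{\rm wall}=0$. Each $c_{\ell,l}$ is a polynomial of degree at most $l$ in the $m_j^2$, $j\notin J$.*

The orbit may have turning points, and it may cross several walls at the same time. All estimates are locally uniform in smooth parameters of the potential.

### 4.4 Weighted level densities

Let $A(q)$ be smooth and bounded, with the symmetries of $V$. Let $Z_g^A$ be the trace (1) with $A$ inserted, and take $\rho=1$ near the periods. As in [7], we replace $V$ by $V+\beta A$. Differentiation under the trace gives

$$Z_g^A=i\hbar\,\partial_\beta Z_g[\rho/T]\Big|_{\beta=0}+O(\hbar^\infty).$$

The expansion may be differentiated term by term. Indeed, its remainders are of arbitrarily high order, while the $\beta$-derivative of the trace is Lipschitz with a constant polynomial in $1/\hbar$.

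We have $\partial_\beta S=-T\bar A$, where $\bar A$ is the time average over the orbit. Each orbit therefore contributes

$$e^{iS/\hbar}\Big\{\bar A\,\mathcal A_\ell\big(1+i\hbar\,C_\ell|_{k=-1}\big)+i\hbar\,\partial_\beta\frac{\mathcal A_\ell}T+O(\hbar^2)\Big\}.\tag{24}$$

The weight asked for in [6] is the kinetic energy $\hat H-V$. It can be replaced by $A=E-V$, cut off in the forbidden region, because an insertion of $\hat H-E$ turns $\rho$ into a multiple of $\rho'$, which vanishes near the periods.

For this weight $V+\beta A-E=(1-\beta)(V-E)$. The perturbation only rescales time, so $\mathcal A_\ell/T$ does not depend on $\beta$. The contribution is

$$\frac S{2T}\,\mathcal A_\ell\,e^{iS/\hbar}\big(1+i\hbar\,C_\ell|_{k=-1}+O(\hbar^2)\big).\tag{25}$$

## 5. The hydrogen atom in a uniform magnetic field

### 5.1 Orbits not parallel to the field

In scaled semiparabolic coordinates $(\mu,\nu)$, the three-dimensional atom with magnetic quantum number $m$ has the form (10) [5,6]. One has $f=r=2$, $m_1=m_2=|m|$, $E=2$ and

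$$V=-\epsilon(\mu^2+\nu^2)+\tfrac18\mu^2\nu^2(\mu^2+\nu^2).$$

The effective ħ is $\gamma^{1/3}$, where $\gamma$ is the field strength. The group $G$ is generated by the exchange $\mu\leftrightarrow\nu$. Our assumptions on $V$ hold for every scaled energy $\epsilon<0$.

For a nondegenerate orbit not contained in an axis, (19) and (23) give

$$C^{\rm3D}=C^{\rm sm}-\frac12\Big(m^2-\frac14\Big)\int_0^T\Big[\frac{\big(1+2\epsilon-\frac12\mu^2\nu^2-\frac14\nu^4\big)(\mu^2-p_\mu^2)}{(\mu^2+p_\mu^2)^2}+(\mu\leftrightarrow\nu)\Big]dt.$$

The integrand is smooth, even on orbits through the nucleus. This is the relation that Grémaud [5] tested against quantum spectra for three orbits and $m=0,1,2$.

### 5.2 The orbit parallel to the field

Put $\omega^2=-2\epsilon$. The parallel orbit is $\nu=0$, $\mu=(2/\omega)\cos\omega t$. It has a turning point, it lies in the axis, and its period does not depend on $E$. Each of these properties excludes it from the formulas of [4–6].

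Its $N$th repetition has $T=N\pi/\omega$ and $S=2T$. The exponent $\lambda$ belongs to $\ddot x+(\omega^2+\mu^4/4)x=0$, and

$$\mathcal A=(-1)^{N(|m|+1)}\,\frac\pi\omega\,\frac{e^{-|m|\lambda}}{2\sinh\lambda}.$$

The parallel motion is harmonic, so $C^{\rm sm}=0$ by Poisson summation. The finite part also vanishes, because $\tan\omega t$ is periodic.

With $\mu'=\mu(t')$ and $s=|t-t'|$, the solution of (5) is

$$\mathcal G_{00}=0,\qquad\mathcal G_{10}=-\frac\mu{4S},\qquad\mathcal G_{11}=\frac{\mu\mu'}{4S}+\mathcal G_\perp,$$

$$\mathcal G_\perp=\Big(\frac sT-\frac12\Big)\frac{\sin\omega s}\omega+\frac{\cos\omega s}{2\omega^2T}.\tag{26}$$

It follows that $D_0+R_0=0$ and $D_1+R_1=(1-4k)\mu/8S$. With $w=\sigma^4\omega^2+\sigma^8u^4/4$, the whole correction is (22) with index $|m|$ and

$$Q=\frac{\mu^2}8,\qquad L_1=\frac{3\mu^2/\omega^2-(3+k)\mu^4}{4T},$$

$$L_2=\mu^3\mu'^3\,\mathcal G_\perp-\frac{4\omega^2(\mu^4+\mu'^4)+3\mu^4\mu'^4}{8T}.$$

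### 5.3 Comparison with solvable models

Each of the three terms in (23) can be checked analytically. Equation (26) holds for any harmonic orbit. We write $\mathcal N=2n+m+1$.

*Turning points.* For $V=q^2/2$ the exact correction is zero. In units of $1/4S$, the three terms of (8) are $\frac32$, $-1$ and $-1$. The remaining terms of (9) add up to $\frac12$ for every $k$. The total vanishes.

*A crossed wall.* For $f=r=1$ and $V=q^2/2+\beta q^4$, the levels to first order in $\beta$ are

$$\hbar\mathcal N+\tfrac12\beta\hbar^2(3\mathcal N^2+1-m^2).$$

Poisson summation gives $\pi\beta m^2/2$ for the $m$-dependent part of $C$ on the primitive orbit. Equation (16) gives

$$\int Y\,dt=-4\beta\int_0^\pi\cos^2t\,\cos2t\,dt=-\pi\beta,$$

and (23) yields the same value.

*An orbit in a wall.* Take $r=1$ and $V=\frac12q_2^2+\frac12(\Omega^2+\beta q_2^2)q_1^2$, with $\Omega$ irrational. To first order in $\beta$, the levels are

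$$I+\hbar\mathcal N\Big(\Omega+\frac{\beta I}{2\Omega}\Big),\qquad I=\hbar\big(n_2+\tfrac12\big).$$

Poisson summation in $n_2$ and Abel summation in $n$ give

$$C=\frac\beta2\Big[T\big((m+c)^2+c^2-1\big)+\frac{i(k+1)(m+c)}\Omega\Big],\qquad c=\coth(i\Omega T).$$

On the classical side, to the same order,

$$\int L_1\,dt=-(2+k)\beta,\qquad L_2=-\frac{2\Omega^2\beta}S\big(q_2(t)^2+q_2(t')^2\big).$$

Inserting these into (22) reproduces the quantum result.

## 6. Conclusion and Outlook

We have extended the ħ corrections of [4–6] to all nondegenerate periodic orbits of the operators (10). Equation (9) removes the divergence at turning points. Equation (23) proves Grémaud's regularization for every real index $m>-1$ and supplies the correction for orbits along an axis. Equations (24) and (25) give the corrections for weighted densities. In particular, every nondegenerate orbit of the three-dimensional diamagnetic hydrogen atom at negative scaled energy now has an explicit first-order correction. We have not compared the new terms with numerical spectra; the parallel orbit is the natural case for such a test.

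The theorem concerns fixed indices and a bounded range of periods. It is not uniform near bifurcations, and it does not address the convergence of the sum over long orbits. Symmetries that rotate several particles together, as in helium, do not reduce to the form (10) and would require a further extension.
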